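\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\h{\mathbb{H}}
\def\hr{\mathbb{H}^2\times\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\title[Minimal disks and low total curvature in $\hr$]{Minimal disks in $\hr$ and the classification of minimal surfaces with total curvature $-4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complete minimal surfaces in $\hr$ with total curvature $-4\pi$, without assuming embeddedness. Besides the horizontal catenoids and the Scherk graphs, there is exactly one $2$-parameter family. We determine its asymptotic boundaries, prove that each of them spans only one member up to vertical translation, and find which members are embedded. This answers a question of Castro-Infantes and Rodr\'iguez. The starting point is a parametrization by polynomials of all simply-connected examples with finite total curvature. For total curvature $-6\pi$, we prove that a minimal disk with generic asymptotic boundary is embedded if and only if that boundary is, and that every possible asymptotic configuration is realized by an embedded surface.
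\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Osserman~\cite{oss}, a complete minimal surface in $\R^3$ with total curvature $-4\pi$ is a catenoid or Enneper's surface. The purpose of this paper is to prove the corresponding theorem in $\hr$.

Hauswirth and Rosenberg~\cite{hr} showed that, when finite, the total curvature of a complete minimal surface in $\hr$ is a multiple of $-2\pi$. The ends of such a surface are asymptotic to geodesic polygons at infinity~\cite{hnst,HMR}. The first two values are understood: $0$ corresponds to vertical planes~\cite{hst}, and $-2\pi$ to the Scherk graph over an ideal quadrilateral~\cite{PR}.

The next two values have been studied by Castro-Infantes and Rodr\'iguez~\cite{CIR}. They proved that an embedded example with total curvature $-4\pi$ is a horizontal catenoid or a disk whose six ideal vertices are arranged in one of four ways. One arrangement gives the Scherk graphs, two contain the $1$-parameter family of twisted-Scherk examples of~\cite{PR}, and no example was known in the remaining one. They asked whether other surfaces exist. For $-6\pi$, they showed that embedded examples are disks whose vertices lie in one of four generic configurations or in a degeneration of these. They constructed surfaces in two of the three non-convex configurations, leaving their embeddedness open.

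We begin by describing all simply-connected examples, for every value of the total curvature. The angle function of a surface is the vertical component $\nu$ of its unit normal.

\begin{teo}\label{Th:1}
Let $h$ be a real harmonic polynomial of degree $m+1\geq1$ on $\C$, and attach a sign to each critical point of $h$. Up to orientation-preserving isometries of $\h^2$, there is exactly one conformal minimal immersion $\C\to\hr$ with height function $h$ whose angle function has the given signs. It is complete and has total curvature $-2\pi m$. Every complete simply-connected minimal surface with finite total curvature arises in this way.
\end{teo}

For $\zeta\in\C^*$, let $M_\zeta$ be the surface given by $h=\im(z^3/3-\zeta^2z)$, with sign $-$ at $\zeta$ and $+$ at $-\zeta$. To a polygon at infinity with vertices $p_j\in\partial_\infty\h^2$ we associate the cross-ratios
\begin{equation}\label{eq:g}
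g_j=\frac{(p_{j+2}-p_{j-1})(p_{j+1}-p_j)}{(p_j-p_{j-1})(p_{j+2}-p_{j+1})}.
\end{equation}
We write $d_0=2\operatorname{arcsinh}1$ for the distance between opposite sides of a regular ideal quadrilateral. Our main result is the following.

\begin{teo}\label{Th:2}
Up to isometries, the complete minimal surfaces immersed in $\hr$ with total curvature $-4\pi$ are the horizontal catenoids, the Scherk graphs over ideal hexagons, and the surfaces $M_\zeta$. Moreover:
\begin{enumerate}
\item An admissible hexagon with at least three distinct vertices is the asymptotic boundary of a copy of some $M_\zeta$ if and only if some reflection of $\h^2$ sends every $p_j$ to $p_{j+3}$, and $g_j<1$ for every $j$. This copy is unique up to vertical translation.
\item $M_\zeta$ is embedded if and only if one of its three geodesics in $\h^2\times\{+\infty\}$ separates the other two. The distances $d_1\leq d_2$ from that geodesic to the other two give a bijection between the congruence classes of embedded $M_\zeta$ and the set
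\[
\{(d_1,d_2):\ 0\leq d_1\leq d_2<d_0\}.
\]
\end{enumerate}
\end{teo}

The embedded twisted-Scherk examples are those with $d_1=d_2$, so they are not the only ones. The arrangement for which no example was known is $0=d_1<d_2$.

The four configurations for total curvature $-6\pi$ are recalled in Definition~\ref{d:conf}.

\begin{teo}\label{Th:3}
The following hold for complete simply-connected minimal surfaces with total curvature $-6\pi$.
\begin{enumerate}
\item Such a surface with eight distinct ideal vertices is embedded if and only if its polygon at infinity is embedded.
\item Each of the four configurations, and each of their degenerations, is realized by an embedded surface.
\item A generic octagon in the third configuration spans such a surface if and only if it has zero flux and $g_j<1$ for every $j$.
\end{enumerate}
\end{teo}

In particular, the examples of~\cite[Propositions 5.1 and 5.4]{CIR} with generic boundary are embedded. Theorem~\ref{Th:3} is less complete than Theorem~\ref{Th:2}. We do not prove uniqueness, we do not determine the exact range of octagons in the second and fourth configurations, and our embeddedness criterion requires distinct vertices.

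The paper is organized as follows. Section~\ref{sec:pre} collects known results. In Section~\ref{sec:disks} we prove Theorem~\ref{Th:1}, study how the polygon depends on the polynomial data, and bound the index. Section~\ref{sec:emb} deals with embeddedness. These tools are applied to total curvature $-4\pi$ and $-6\pi$ in Section~\ref{sec:low}, and the remaining examples are constructed in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:pre}

Surfaces are connected and orientable. A \emph{minimal disk} is a complete simply-connected minimal surface immersed in $\hr$ with finite total curvature. We use the upper half-plane model of $\h^2$.

\begin{defi}
An \emph{admissible polygon} is given by a cyclic sequence of vertices $p_1,\dots,p_{2k}\in\partial_\infty\h^2$ with $p_j\neq p_{j+1}$. Its \emph{edges} are the geodesics $l_j$ joining $p_j$ to $p_{j+1}$. They are placed at height $+\infty$ for $j$ even (\emph{top} edges) and $-\infty$ for $j$ odd (\emph{bottom} edges), and are connected by the lines $\{p_j\}\times\R$. The polygon is \emph{generic} if its vertices are distinct. A generic polygon is \emph{embedded} if no two edges at the same height cross.

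The polygon has \emph{zero flux} if its vertices can be represented by vectors $v_j\in\R^2$ with $\det(v_j,v_{j+1})=1$ and $v_{j+2k}=\pm v_j$. Equivalently, the products of the numbers $|p_{j+1}-p_j|$ over even and over odd $j$ agree.
\end{defi}

A reflection in a horizontal plane exchanges top and bottom, so we may shift the labels when working up to isometries. The cross-ratios~\eqref{eq:g} have the following meaning. The edges $l_{j-1}$ and $l_{j+1}$ cross exactly when $-1<g_j<0$, and $p_{j-1}=p_{j+2}$ exactly when $g_j=0$. We have $g_j>0$ exactly when $p_{j-1},\dots,p_{j+2}$ are the consecutive vertices of a convex quadrilateral. In that case $g_j=\sinh^2(d/2)$, where $d=\dist(l_{j-1},l_{j+1})$, and the quadrilateral is regular when $g_j=1$.

\begin{defi}\label{d:conf}
A generic octagon is in the first, second, third or fourth \emph{configuration} if, up to relabeling and isometries, its vertices appear on $\partial_\infty\h^2$ in the respective order
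\[
(1,2,3,4,5,6,7,8),\quad (1,2,3,6,5,4,7,8),\quad (1,2,7,4,5,6,3,8),\quad (1,2,3,6,7,8,5,4).
\]
A \emph{degeneration} is obtained by letting some pairs of neighboring vertices, not joined by an edge, coincide.
\end{defi}

These four configurations are all the generic embedded octagons; see the proof of~\cite[Theorem 4.6]{CIR}.

\begin{teo}\label{th:known}
Let $M$ be a complete minimal surface in $\hr$ with finite total curvature $C(M)$.
\begin{enumerate}
\item \cite{hr} $M$ is conformally a finitely punctured compact Riemann surface, and the complex differential of its height function extends meromorphically to the punctures.
\item \cite{PR} If $C(M)=-2\pi$, then $M$ is the Scherk graph over a regular ideal quadrilateral.
\item \cite{hnst,HMR}, \cite[Section 4.1]{CIR} If $C(M)=-4\pi$, then $M$ is a horizontal catenoid or is simply-connected.
\item \cite[Theorems 4.5 and 4.6]{CIR} If $C(M)=-6\pi$ and $M$ is embedded, then $M$ is simply-connected, and its polygon is in one of the four configurations or in a degeneration of one.
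\end{enumerate}
\end{teo}

We will refer to the following examples.

\medskip
\noindent{\bf Scherk graphs}~\cite{CR}: minimal graphs over convex ideal polygons with boundary values $\pm\infty$ alternately. By~\cite{HTTW}, every nonconstant polynomial quadratic differential is the Hopf differential of a harmonic diffeomorphism from $\C$ onto an ideal polygon. Hence the surfaces of Theorem~\ref{Th:1} with $m\geq1$ and all signs equal are the Scherk graphs.

\medskip
\noindent{\bf Horizontal catenoids}~\cite{MoR,p}: a $1$-parameter family of embedded annuli asymptotic to two vertical planes.

\medskip
\noindent{\bf Twisted-Scherk examples}~\cite{PR}: minimal disks obtained by rotating a graph about a vertical line in its boundary. Those with total curvature $-4\pi$ depend on one parameter.

\medskip
We use the maximum principle in this form: two minimal surfaces through a common point either coincide near it or cross each other, and a crossing persists under small perturbations.

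\section{Minimal disks with finite total curvature}\label{sec:disks}

\subsection{Polynomial data}
A \emph{pair} of degree $m$ consists of nonzero complex polynomials $a,b$ with $\deg ab=m$, together with a primitive $w=x+it$ of $ab$. Common zeros are allowed. The pair is \emph{normalized} if $a,b$ are monic, the zeros of $ab$ add up to zero, and $w(0)=0$. Distances in $\C$ refer to the flat metric $|dw|$. Consider the equation
\begin{equation}\label{eq:u}
4u_{z\bar z}=\tfrac14\left(|a|^4e^{2u}-|b|^4e^{-2u}\right).
\end{equation}
Away from the zeros of $ab$, the function $\omega=u+\log|a/b|$ solves the sinh-Gordon equation $\omega_{xx}+\omega_{tt}=\sinh\omega\cosh\omega$ of~\cite{hr,hst}. By the Keller--Osserman estimate, $|\omega|$ is bounded in terms of the distance $d$ to the zeros of $ab$. Comparison with the Bessel function $I_0$ and interior estimates then give, for every $\kappa<1$,
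\begin{equation}\label{eq:decay}
|\omega|+|\nabla\omega|\leq C_\kappa e^{-\kappa d}\qquad\text{if } d\geq2,
\end{equation}
and likewise for higher derivatives; compare~\cite{hr,hnst}. The constant does not depend on the pair.

The existence and uniqueness in the next lemma are a special case of results of Li and Mochizuki~\cite{LM}. We include a proof because we also need continuity.

\begin{lem}\label{l:u}
Equation~\eqref{eq:u} has a unique solution on $\C$. If pairs of fixed degree converge coefficientwise to a pair, possibly of lower degree, then the solutions converge smoothly on compact sets.
\end{lem}

\begin{proof}
Let $u_n$ be solutions for convergent pairs, defined on domains exhausting $\C$. They are uniformly bounded on any circle avoiding the zeros of the limit of $a_nb_n$. Inside the circle, $\Delta u_n\geq-C$ where $u_n\geq0$ and $\Delta u_n\leq C$ where $u_n\leq0$. So they are bounded there as well, and a subsequence converges smoothly. Applying this to solutions of Dirichlet problems for a fixed pair gives existence. By~\eqref{eq:decay}, the difference of two entire solutions tends to zero at infinity, so it vanishes by the maximum principle. Continuity follows.
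\end{proof}

Put $\theta=\frac12(a^2e^udz+\bar b^2e^{-u}d\bar z)$. Equation~\eqref{eq:u} is the integrability condition of the real-linear system
\begin{equation}\label{eq:psi}
d\psi=-\tfrac i2(*du)\,\psi+\tfrac12\theta\,\bar\psi,\qquad \psi:\C\to\C .
\end{equation}
Its solutions form a real plane, and $[\psi,\chi]=\im(\bar\psi\chi)$ is constant for any two of them. Choose a basis with $[\psi,\chi]=1$ and set
\[
F=\chi/\psi,\qquad X=(F,t).
\]
Then $\im F=|\psi|^{-2}$ and $dF=\theta\,\mathbf e$, where $\mathbf e=-i\psi^{-2}$ is a unit vector field along $F$ with $\nabla\mathbf e=i(*du)\mathbf e$. A change of basis composes $F$ with an element of $\mathrm{PSL}_2(\R)$. We identify the line spanned by $\chi-p\psi$ with the ideal point $p$. The function $\log|\chi-p\psi|^2$ is a Busemann function at $p$ composed with $F$.

\begin{proof}[Proof of Theorem~\ref{Th:1}]
For any map $F$, write $dF=(A\,dz+\bar B\,d\bar z)\mathbf e$ in a unit frame with $\nabla\mathbf e=i(*du)\mathbf e$. Then $F$ is harmonic if and only if $Ae^{-u}$ and $Be^u$ are holomorphic, and $(F,t)$ is conformal if and only if $4AB=w'^2$. In that case the induced metric is $(|A|+|B|)^2|dz|^2$.

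The map $X$ of a pair is therefore conformal and harmonic, with metric $\cosh^2\omega\,|dw|^2$. It is an immersion exactly when $a,b$ are coprime. It is then complete, its Gauss curvature is nonpositive, and its total curvature is $-2\pi m$ by~\eqref{eq:decay} and Stokes' theorem. The angle function $\nu=\tanh\omega$ equals $-1$ at the zeros of $a$ and $+1$ at those of $b$. Writing $h=\im w$ and factoring $w'=ab$ according to the signs proves existence.

Conversely, let $(F,h)$ be a conformal minimal immersion with the given signs. By solving a Poisson equation on $\C$ we find a frame with $\nabla\mathbf e=i(*du)\mathbf e$ for some $u$. The entire functions $2Ae^{-u}$ and $2Be^u$ have no common zero and have product $w'^2$. So they are $a^2e^f$ and $b^2e^{-f}$ with $f$ entire. Replacing $u$ by $u+\re f$ and $\mathbf e$ by $e^{i\im f}\mathbf e$, we may assume $f=0$. The curvature equation of $\h^2$ is now~\eqref{eq:u}. By Lemma~\ref{l:u}, $u$ is determined, and hence so is $F$ up to $\mathrm{PSL}_2(\R)$.

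Finally, by Theorem~\ref{th:known}(1), a minimal disk is conformally $\C$ and has polynomial height. The height is not constant, since a horizontal slice has infinite total curvature.
\end{proof}

\subsection{The polygon at infinity}
Fix $R\geq4$ such that $|w|\leq R/2$ at the zeros of $ab$. The set $\{|x|>R\}$ has $2m+2$ components $D_j$. We number them counterclockwise, with $(-1)^jx>0$ on $D_j$. For a normalized pair, $D_0$ is the component containing the large positive reals. Let $E_j$ be the component of $\{|w|>R,\ (-1)^jt\geq0\}$ that meets $D_j$ and $D_{j+1}$. A \emph{ray} is a lift by $w$ of a non-vertical half-line, avoiding the zeros of $ab$. Every ray ends in some $D_j$.

Away from the zeros, write locally $\psi=e^{\frac i2\arg(a/b)}\phi$. Then~\eqref{eq:psi} becomes
\begin{equation}\label{eq:phi}
d\phi=-\tfrac i2(*d\omega)\phi+\tfrac12(\cosh\omega\,dx+i\sinh\omega\,dt)\,\bar\phi .
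\end{equation}
We read the vertices from the decaying solutions. This is the classical method of subdominant solutions~\cite{Sib}, used for surfaces in anti-de Sitter space in~\cite{AM}.

\begin{lem}\label{l:sub}
For each $j$ there is a solution $\psi_j$, unique up to sign, such that $e^{|x|}\phi_j^2\to(-1)^{j+1}$ as $|x|\to\infty$ in $D_j$. If a ray ends in $D_j$ and $\eta=\int(|\omega|+|\nabla\omega|)|dw|\leq1$ along it, then at its initial point
\[
\big|e^{(-1)^jx}\phi_j^2+(-1)^j\big|\leq C\eta ,
\]
with $C$ universal.
\end{lem}

\begin{proof}
Take $j$ even; the odd case is analogous. For $y=e^{x/2}\phi$ we have $dy=(\re y)\,dx+\mathcal Ey$, with $|\mathcal E|\leq C(|\omega|+|\nabla\omega|)$. Along the ray, a solution tends to $i$ if and only if
\begin{equation}\label{eq:volt}
y(s)=i-\int_s^\infty P(s,s')\,\mathcal Ey(s'),
\end{equation}
where $P$ fixes imaginary parts and multiplies real parts by $e^{x(s)-x(s')}\leq1$. This Volterra equation has a unique bounded solution, and $|y-i|\leq e^{C\eta}-1$. The integral of $|\mathcal E|$ over vertical lines of $D_j$ tends to zero as $x\to\infty$. Hence all rays ending in $D_j$ give the same solution.
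\end{proof}

Apply the lemma to the two horizontal rays from a point of $E_j$, and let $|t|\to\infty$ with $x$ fixed. We obtain $[\psi_j,\psi_{j+1}]=\pm1$. We choose the signs so that $[\psi_j,\psi_{j+1}]=1$ for all $j\in\mathbb Z$, and call $p_j$ the ideal point of $\psi_j$. These points define an admissible polygon with zero flux. In the same limit, $\psi_{j+1}/\psi_j\to ie^{(-1)^jx}$. That is, $F$ converges to an arc-length parametrization $l_j(x)$ of the edge $l_j$, which depends only on the vectors $\psi_j,\psi_{j+1}$. Integrating along vertical half-lines, we get for every $\kappa<1$
\begin{equation}\label{eq:asym}
\dist\big(F,l_j(x)\big)\leq Ce^{-\kappa|w|}\quad\text{on }E_j,
\end{equation}
and likewise for derivatives. Thus $X$ is proper and asymptotic to this polygon. By the maximum principle, $F(\C)$ lies in the convex hull of the vertices, and in its interior if there are three distinct vertices. In particular, a minimal disk with $m\geq1$ has three distinct vertices.

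Set $c_j=[\psi_{j-1},\psi_{j+1}]$. Then
\begin{equation}\label{eq:rec}
\psi_{j-1}+\psi_{j+1}=c_j\psi_j,\qquad g_j=[\psi_{j-1},\psi_{j+2}]=c_jc_{j+1}-1 .
\end{equation}
So the $c_j$ determine the polygon up to $\mathrm{PSL}_2(\R)$. In the basis $\psi_j,\psi_{j+1}$ we have $(p_{j-1},p_j,p_{j+1})=(c_j,\infty,0)$. Hence the sign of $c_j$ is the orientation of this triple. Subtracting a real constant $x_0$ from $w$ multiplies $\psi_j$ by $e^{(-1)^jx_0/2}$.

\begin{lem}\label{l:far}
Let $K_0$ denote the modified Bessel function.
\begin{enumerate}
\item On $D_j$ we have $c_j=\lim_{|x|\to\infty}e^{|x|}\int_\R\omega\,dt$. If $a/b$ has zeros and no poles in $\C$, all $c_j$ are negative. If it has poles and no zeros, all are positive.
\item $\omega/K_0(|w|)\to c_j/\pi$ as $w\to\infty$ in $D_j$ with $t/x\to0$.
\item Suppose that no $c_i$ vanishes, and let $z_n\in E_j$ be divergent zeros of $\omega$. Then the oriented geodesics tangent to $F_x(z_n)$ converge to $l_j$, oriented by $x$.
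\end{enumerate}
\end{lem}

\begin{proof}
We take $j$ even.

(1) For $F=\psi_{j+1}/\psi_j$ we have $F_t=\phi_j^{-2}\sinh\omega$, and $\re F$ goes from $c_j$ to $0$ along a vertical line of $D_j$. Thus $c_j=-\int\re(\phi_j^{-2})\sinh\omega\,dt$, where $-\phi_j^{-2}=e^x(1+O(e^{-\kappa|w|}))$. This gives the limit. It also gives the signs, because in the two cases considered the maximum principle yields $\omega<0$ and $\omega>0$, respectively.

(2) Multiply $\omega|_{D_j}$ by a cutoff function of $x$ to obtain $\tilde\omega$ on the $w$-plane, equal to $\omega$ for $x\geq R+1$. The function $f=(1-\Delta)\tilde\omega$ is supported in $\{x\geq R\}$ and is $O(|\omega|^3)$ for $x\geq R+1$. Hence $|f|\leq Ce^{-2x-|t|/2}$. We have
\[
\tilde\omega(w)=\frac1{2\pi}\iint K_0(|w-w'|)f(w'),\qquad \int_\R\tilde\omega\,dt=\frac12\iint e^{-|x-x'|}f(w').
\]
The second identity and (1) give $c_j=\frac12\iint e^{x'}f$. As $w\to\infty$ with $t/x\to0$, the quotient $K_0(|w-w'|)/K_0(|w|)$ tends to $e^{x'}$ and is at most $C|w|^{1/2}|w-w'|^{-1/2}e^{x'+|t'|/4}$. So the region $|w'|>|w|/2$ contributes $o(1)$ to $\tilde\omega/K_0(|w|)$, and dominated convergence applies to the rest.

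(3) By (2), $|t|\geq\varepsilon|x|$ along the sequence for some $\varepsilon>0$. So $e^{|x|-\kappa|w|}\to0$ for $\kappa$ close to $1$. Integrating~\eqref{eq:phi} vertically, we find that $\phi_j$ and $\phi_{j+1}$ are $e^{-x/2}(i+O(e^{-\kappa|w|}))$ and $e^{x/2}(1+O(e^{-\kappa|w|}))$, up to sign. The final and initial endpoints of the tangent geodesic are given by the solutions with $\phi(z_n)$ imaginary and real, respectively. These are $\psi_j+o(1)\psi_{j+1}$ and $\psi_{j+1}+o(1)\psi_j$.
\end{proof}

\subsection{Limits}
Suppose that pairs $(a_n,b_n,w_n)$ of degree $m$ converge to a pair $(a,b,w)$ of degree $m'\leq m$. Choose unit complex numbers with $\re\alpha_0>0>\re\alpha_1$ that are not limit directions of unbounded critical values of the $w_n$. They exist after passing to a subsequence.

For $L$ large, there are $2m'+2$ rays $\Gamma_l$ of $w$ over the half-lines $[L,\infty)\alpha_0$ and $[L,\infty)\alpha_1$, where $\Gamma_l$ ends in $D_l$. Let $\Gamma_l^n$ be the corresponding nearby rays of $w_n$. They start on the boundary of the component $B_n$ of $\{|w_n|\leq L\}$ that converges to $\{|w|\leq L\}$. They end in distinct domains $D_{i_l}$, which occur in the same cyclic order and satisfy $i_l\equiv l\pmod 2$.

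\begin{lem}\label{l:limit}
Up to signs, $\psi^n_{i_l}\to\psi_l$ on compact sets. The region of $\C\setminus B_n$ between $\Gamma^n_l$ and $\Gamma^n_{l+1}$ contains $(i_{l+1}-i_l-1)/2$ zeros of $a_nb_n$. In particular, the $c_j$ are continuous on normalized pairs of degree $m$.
\end{lem}

\begin{proof}
The points $s\alpha_0,s\alpha_1$ with $s\geq L$ are at distance at least $\varepsilon s$ from the critical values of $w_n$, for some $\varepsilon>0$ independent of $n$ large. By~\eqref{eq:decay}, $|\omega_n|+|\nabla\omega_n|\leq Ce^{-\varepsilon s/2}$ along the rays. Lemma~\ref{l:u} and dominated convergence in~\eqref{eq:volt} give the first claim. The second is the Gauss--Bonnet formula for $|dw_n|$ on that region, truncated along a large level curve of $|w_n|$.
\end{proof}

Now let arbitrary pairs of degree $m$ and points $z_n$ be given. Substitute $z_n+r_nz$ for $z$ and subtract $w_n(z_n)$ from $w_n$. For a suitable $r_n>0$, and after moving a constant factor from $a_n$ to $b_n$, the largest coefficient of each of them has modulus one. A subsequence then converges to a pair, which we call the \emph{limit at} $z_n$. Its degree is the number of zeros of $a_nb_n$ that stay at bounded distance from $z_n$.

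\begin{cor}\label{c:proper}
Let $m\in\{2,3\}$. Every divergent sequence of normalized pairs of degree $m$ has a subsequence along which $g_j\to1$ for some $j$.
\end{cor}

\begin{proof}
Pass to a subsequence and group the zeros into classes at bounded distance from each other. A single class would make the sequence bounded, so some class is one simple zero. The limit at that zero is a Scherk graph over a regular quadrilateral, by Theorem~\ref{th:known}(2). By Lemma~\ref{l:limit}, it suffices to find such a zero with all the other zeros in just one of its four regions, for then its four indices $i_l$ are consecutive.

This is automatic if there are two classes. If there are three, use the same $\alpha_1=-\alpha_0$ for all of them. The three connected sets $B_n\cup\bigcup_l\Gamma_l^n$ are then disjoint for $n$ large, so one of them does not separate the other two.
\end{proof}

\subsection{Jacobi fields}
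Let $N$ be the unit normal of a minimal disk and $S$ its shape operator. The potential $|S|^2+\Ric(N)$ of the Jacobi operator tends to $-1$ at infinity. Hence the nonpositive spectrum of
\[
Q(f)=\int|\nabla f|^2-\big(|S|^2+\Ric(N)\big)|f|^2
\]
consists of finitely many eigenvalues. The corresponding eigenfunctions, and all bounded Jacobi fields, decay exponentially together with their derivatives.

The next proof adapts the complex second variation of Micallef and Moore~\cite{MM}. For closed surfaces, an analogous bound follows from~\cite{EM,Tol}; see~\cite[Remark 1.1]{SS}.

\begin{prop}\label{p:index}
For a minimal disk with total curvature $-2\pi m$, the sum of the index and the $L^2$-nullity is at most $m$.
\end{prop}

\begin{proof}
Write the metric as $\lambda^2|dz|^2$ and $\nabla_{\bar z}N=-\mu X_z$, so that $|S|^2=2|\mu|^2$. Integrals below are taken with respect to Lebesgue measure in $z$.

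If the claim fails, there is a nonzero complex combination $f$ of eigenfunctions with $Q(f)\leq0$ and $\int z^l\mu f=0$ for $0\leq l<m$. The Cauchy transform $\xi$ of $\mu f$ then satisfies $\xi_{\bar z}=\mu f$, $\xi=O(|z|^{-m-1})$ and $\nabla\xi=O(|z|^{-m-2})$. The field $V=fN+\xi X_z$ satisfies $|V|=O(|z|^{-1})$, $|\nabla V|=O(|z|^{-2})$ and
\[
\nabla_{\bar z}V=f_{\bar z}N,\qquad \nabla_zV=-\bar\mu fX_{\bar z}+W,
\]
where $W=\lambda^{-2}(\lambda^2\xi)_zX_z+(f_z+\xi\langle\nabla_zX_z,N\rangle)N$ is Hermitian-orthogonal to $X_{\bar z}$.

If $\beta$ is the area form of $\h^2$, the ambient curvature is $\langle R(Y_1,Y_2)Y_3,Y_4\rangle=\beta(Y_1,Y_2)\beta(Y_3,Y_4)$. Integration by parts and the identity $\beta\wedge\beta=0$ give
\[
\int|\nabla_zV|^2-|\nabla_{\bar z}V|^2=\int\beta(X_z,X_{\bar z})\beta(V,\bar V)=\int|\beta(X_z,V)|^2-|\beta(X_{\bar z},V)|^2 .
\]
Since $|\beta(X_z,V)|^2=-\frac14\lambda^2\Ric(N)|f|^2$ and $|\bar\mu fX_{\bar z}|^2=\frac14\lambda^2|S|^2|f|^2$, this reads
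\[
\tfrac14Q(f)=\int|W|^2+|\beta(X_{\bar z},V)|^2 .
\]
Hence $W=0$. Now $\nabla V$, and therefore $V$, decays faster than any power of $|z|$. So the antiholomorphic function $\lambda^2\xi$ vanishes. Then $f_z=0$ and $f=0$, a contradiction.
\end{proof}

\begin{cor}\label{c:inj}
Let $(a,b)$ be a coprime normalized pair of degree $m\geq1$ such that $\nu$ has at least $m$ nodal domains. Then distinct normalized pairs near $(a,b)$ have distinct labeled polygons modulo $\mathrm{PSL}_2(\R)$.
\end{cor}

\begin{proof}
The function $\nu$ is an $L^2$ Jacobi field, so the index is at least $m-1$ by Courant's nodal theorem. By Proposition~\ref{p:index}, every bounded Jacobi field is a multiple of $\nu$.

Suppose that $X_n$ and $\tilde X_n$ come from distinct normalized pairs converging to $(a,b)$ and have the same labeled polygon. After adding a real constant to $\tilde w_n$, they have the same $c_j$, and thus the same parametrized edges $l_j(x)$. These constants tend to zero, since some $c_j$ of $(a,b)$ is nonzero.

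Reparametrize $\tilde X_n$ by a diffeomorphism that is close to the identity on a large disk and equals a branch of $\tilde w_n^{-1}\circ w_n$ outside it. The estimate~\eqref{eq:asym} is uniform in $n$. It shows that $\tilde X_n$ is a normal graph over $X_n$ of a function $f_n$ that vanishes at infinity and tends to zero uniformly, with its derivatives. After a small vertical translation, we may assume that $f_n$ vanishes at a fixed point $z_0$ where $\nu\neq0$. We have $f_n\not\equiv0$, because a surface with labeled vertices determines its normalized pair.

Each $f_n$ solves a linear elliptic equation whose coefficients are uniformly close to those of the Jacobi operator of $X_n$. Its zero-order coefficient is negative outside a fixed compact set, so $|f_n|$ attains its maximum in that set. A subsequence of $f_n/\max|f_n|$ therefore converges to a nonzero bounded Jacobi field vanishing at $z_0$. This is a contradiction.
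\end{proof}

\section{Embeddedness of minimal disks}\label{sec:emb}

We start with a direct criterion, whose first step is Rad\'o's classical argument. Let $\Omega$ be the interior of the convex hull of the vertices. An edge is \emph{inner} if it is not a side of $\Omega$.

\begin{prop}\label{p:sweep}
Let $X$ be a minimal disk whose polygon is generic and embedded. Suppose that the vertices can be listed as $q_1,\dots,q_{2k}$, with $k\geq2$, so that:
\begin{enumerate}
\item each set $\{q_1,\dots,q_i\}$ is consecutive both along the polygon and along $\partial_\infty\h^2$;
\item of the two paths $\mathcal A,\mathcal B$ into which $q_1$ and $q_{2k}$ divide the polygon, $\mathcal A$ has all its inner edges at the bottom and $\mathcal B$ has all its inner edges at the top.
\end{enumerate}
Then $X$ is an embedding.
\end{prop}

\begin{proof}
\emph{Step 1: sections by vertical planes.} Let $\gamma$ be a geodesic such that all nearby geodesics not ending at a vertex cross at most two edges. We claim that $F$ is transverse to $\gamma$ and that $F^{-1}(\gamma)$ is connected or empty.

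By the maximum principle, the preimage of a geodesic is a graph with no cycles and no endpoints, with at least four branches at each tangency. If $\gamma$ ends at no vertex, this graph has at most two ends by~\eqref{eq:asym}, and the claim follows. In general, the preimage of each open half-plane bounded by $\gamma$ is an increasing union of connected sets, by the case just treated. So both preimages are connected, and the claim follows from the Jordan curve theorem.

The claim applies to all geodesics close to a side of $\Omega$. It also applies to the leaves of a foliation $\{\gamma_s\}$ of $\h^2$ by geodesics whose endpoints move strictly monotonically from $q_1$ to $q_{2k}$, meeting the vertices one at a time in the given order. Orient the lines $F^{-1}(\gamma_s)$ continuously in $s$, from $\mathcal A$ to $\mathcal B$. This orders each fiber of $F$. The order $z\prec z'$ is locally constant on couples of distinct points with $F(z)=F(z')$. It suffices to show that $\delta=t(z')-t(z)$ is positive on
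\[
Z=\{(z,z'):F(z)=F(z'),\ z\prec z'\}.
\]

\emph{Step 2: at all zeros of $\omega$ outside a compact set, the lines point upwards.} By (2), the lines go up at large heights $|t|$ over any compact part of an inner edge.

Let $z_n\in E_j$ be divergent zeros of $\omega$. By Lemma~\ref{l:far}(3), the geodesics tangent to $F_x(z_n)$ converge to $l_j$. As $F$ is not transverse to them, Step~1 shows that $l_j$ is inner. At $z_n$ the line is tangent to $\partial_t$, and its orientation depends only on the direction in which $F_x$ crosses the leaf. That direction is found by comparing the values of $s$ at the two endpoints of the tangent geodesic. Since $s(p_j)\neq s(p_{j+1})$, for $n$ large it is the direction in which $l_j$ crosses the leaves. So the line points upwards.

\emph{Step 3: $\delta>0$ outside a bounded subset of $Z$.} Consider a divergent sequence $(z_n,z_n')$ in $Z$, with $F(z_n)\to q\in\h^2\cup\partial_\infty\h^2$.

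Suppose first that $q$ is ideal, or that both points diverge in the same $E_j$. If $q$ is ideal, then $q=p_j$ and both points diverge in $D_j$. By Lemma~\ref{l:sub} and~\eqref{eq:phi}, $\partial_x\log|\psi_j|^2$ is close to $(-1)^{j+1}$ in these regions. So in both cases the two points are joined by an arc of a level curve of $|\psi_j|$ that is far from the origin and can be parametrized by $t$. The map $F$ sends this arc into a horocycle; let $\sigma(t)$ be the position along the horocycle.

Call $t_1<t_2$ \emph{reversed} if $\sigma(t_1)=\sigma(t_2)$ and the point at height $t_2$ precedes the point at height $t_1$. Reversed couples cannot accumulate on the diagonal, because an accumulation point would be a zero of $\omega$ contradicting Step~2. So if any exist, there is one with $t_2-t_1$ minimal. By transitivity of $\prec$, we have $\sigma\neq\sigma(t_1)$ on $(t_1,t_2)$. We can then move $t_1$ and $t_2$ slightly inwards while keeping the values of $\sigma$ equal. This gives a shorter reversed couple. Hence there are none, and $\delta(z_n,z_n')>0$.

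In the remaining case, $q$ lies on an edge, and also on another edge or in $F(\C)\subset\Omega$. So the edges through $q$ are inner. A point diverging over an inner edge of $\mathcal A$ lies on the initial end of its line and has $t\to-\infty$. A point diverging over an inner edge of $\mathcal B$ lies on the final end and has $t\to+\infty$. The other point is bounded or diverges at the opposite height, so again $\delta>0$.

\emph{Step 4: conclusion.} Suppose that $\delta\leq0$ somewhere. By Step~3, and because $X$ is an immersion, $\delta$ attains a minimum $\delta_0\leq0$ on a compact subset of $Z$. Let $(z,z')$ belong to this set. A small piece of the surface around $z'$, translated vertically by $-\delta_0$, meets a small piece around $z$. Any further upward translation separates the two pieces. By the maximum principle they coincide near their common point. Thus the compact set of minima has open projection to $\C$, which is absurd.
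\end{proof}

We also need to know how embeddedness behaves under limits.

\begin{lem}\label{l:closed}
If pairs that define embeddings converge to a coprime pair, then the limit defines an embedding.
\end{lem}

\begin{proof}
Two sheets of the limit cannot cross, so they coincide wherever they meet. Being proper, the limit is a finite covering of an embedded surface. It has one sheet because $\C$ has Euler characteristic one.
\end{proof}

\begin{lem}\label{l:open}
Let $X_n$ be non-embedded minimal disks whose polygons converge to a generic polygon $\mathcal P$ with the same number of vertices. Then there are limits $Y_1,\dots,Y_r$ of vertical translates of a subsequence, taken at suitable points, such that:
\begin{enumerate}
\item the vertex sets of the $Y_i$ partition the vertices of $\mathcal P$;
\item some $Y_i$ is branched or non-injective, or two of them meet.
\end{enumerate}
Each edge of a $Y_i$ joins two vertices $p_j,p_{j'}$ with $j-j'$ odd and $|[\psi^n_j,\psi^n_{j'}]|\to1$.
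\end{lem}

\begin{proof}
Add real constants to the $w_n$ so that the coordinates of all the $\psi_j^n$, in the basis defining $F_n$, converge. The limit at a zero $z_n$ of $a_nb_n$ has at least four vertices. So by Lemma~\ref{l:limit} the numbers
\[
e^{x(z_n)}[\psi^n_{i_0},\psi^n_{i_2}]\quad\text{and}\quad e^{-x(z_n)}[\psi^n_{i_1},\psi^n_{i_3}]
\]
are bounded. The brackets stay away from zero because $\mathcal P$ is generic. Hence $x(z_n)$ is bounded. By Lemma~\ref{l:sub}, there is then an $R$ independent of $n$ such that, on each component $D_j$ of $\{|x|>R\}$, the function $|\psi^n_j|^2$ is comparable to $e^{-|x|}$ and strictly monotone in $x$.

Let $X_n(y_n)=X_n(y_n')$ with $y_n\neq y_n'$, and let $t_n$ be the common height. In each $D_j$ take the point with $|x|=R+1$ and $t=t_n$. Group these points into classes at bounded distance, and take one limit $Y_i$ for each class. We can apply Lemma~\ref{l:limit} with horizontal rays. It shows that no horizontal isometries are needed in these limits, and that the vertices of $Y_i$ are those indexed by its class. This proves (1) and the last assertion.

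If $x(y_n)$ is bounded, we can follow the level set $\{t=t_n\}$ from $y_n$ to one of the chosen points within bounded distance. Then $F_n(y_n)$ is bounded. Otherwise, along a subsequence, $y_n\in D_j$ and $F_n(y_n)\to p_j$. The same holds for $y_n'$. In the second case both points would lie in the same $D_j$, contradicting the monotonicity of $|\psi_j^n|$. So both converge to points of the $Y_i$, which gives (2).
\end{proof}

\section{Minimal surfaces with low total curvature}\label{sec:low}

\subsection{Total curvature $-4\pi$}
The first assertion of Theorem~\ref{Th:2} follows from Theorems~\ref{Th:1} and~\ref{th:known}(3). Indeed, a minimal disk with $m=2$ that is not a Scherk graph has two critical points of opposite signs. Once its vertices are labeled, it comes from a unique normalized pair
\[
a=z-\zeta,\qquad b=z+\zeta,\qquad w=z^3/3-\zeta^2z .
\]
We also allow $\zeta=0$, for which $\omega=0$ and all $c_j$ vanish.

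Let $\epsilon=e^{i\pi/3}$. By Lemma~\ref{l:u}, $\omega_{\epsilon\zeta}(\epsilon z)=\omega_\zeta(z)$ and $\omega_{-\zeta}=-\omega_\zeta$. Lemma~\ref{l:far}(1) then gives
\begin{equation}\label{eq:sym}
c_{j+1}(\epsilon\zeta)=c_j(\zeta),\qquad c_{j+3}(\zeta)=-c_j(\zeta).
\end{equation}
The relation $\psi_{j+6}=-\psi_j$ holds at $\zeta=0$, and hence everywhere by continuity. So~\eqref{eq:rec} gives $c_5=[\psi_0,\psi_4]=c_1c_2c_3-c_1-c_3$. Therefore $\Phi(\zeta)=(c_1,c_3,c_5)$ lies on the smooth surface
\[
\Sigma=\{c_1+c_3+c_5+c_1c_3c_5=0\}\subset\R^3,
\]
a real form of the monodromy cubic of the second Painlev\'e equation~\cite{FN}. On $\Sigma$ we have $g_{j+3}=g_j$ and
\begin{equation}\label{eq:gg}
g_1=-1-c_1c_5,\quad g_2=-1-c_3c_5,\quad g_3=-1-c_1c_3,\qquad g_{j-1}g_j=1-c_j^2 .
\end{equation}
Put $G=\max_jg_j$ and $\mathcal D=\{c\in\Sigma:\ c\neq0,\ G<1\}$.

\begin{teo}\label{th:homeo}
$\Phi$ is a homeomorphism from $\C^*$ onto $\mathcal D$.
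\end{teo}

\begin{proof}
For $\zeta\neq0$ there are three distinct vertices, so $\Phi(\zeta)\neq0$. Also $\nu$ changes sign. By Corollary~\ref{c:inj} and invariance of domain, $\Phi:\C^*\to\Sigma$ is a local homeomorphism.

Corollary~\ref{c:proper} and the inequalities $g_{j-1}g_j\leq1$ show that $G\circ\Phi\to1$ as $\zeta\to\infty$. If $G\circ\Phi\geq1$ somewhere, it attains its maximum at some $\zeta\neq0$. Then some $g_j$, say $g_1$, has a local maximum on $\Sigma$ with value at least $1$. But $c_1,c_5$ are local coordinates on $\Sigma$ wherever $g_1\neq0$, and $-1-c_1c_5$ has no local maximum. Hence $\Phi$ maps $\C^*$ properly into $\mathcal D$.

Next we check that $\mathcal D$ is connected. At each point two coordinates, say $c_1$ and $c_3$, satisfy $c_1c_3\geq0$. This part of $\Sigma$ is a graph over two quadrants, on which $G<1$ means $c_1(c_1-c_3)<2$ and $c_3(c_3-c_1)<2$. These conditions are star-shaped about the origin. So every point of $\mathcal D$ can be joined in $\mathcal D$ to a punctured neighborhood of $0$ in $\Sigma$.

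Thus $\Phi$ is a covering of $\mathcal D$ with a finite number $n$ of sheets. The free group $\pi_1(\mathcal D)$ has a cyclic subgroup of index $n$, so it is cyclic. Consider
\[
\Pi=\sum_{j=1}^6c_j\epsilon^j=2(c_1\epsilon+c_3\epsilon^3+c_5\epsilon^5).
\]
It vanishes only where $c_1=c_3=c_5$, and so nowhere on $\mathcal D$. Hence $n$ divides the winding number of $\Pi\circ\Phi$ along a large circle. We show that this number is one.

For $0\leq\arg\zeta\leq\pi/3$, the difference $w(-\zeta)-w(\zeta)=\frac43\zeta^3$ lies in the closed upper half-plane. We may therefore apply Lemma~\ref{l:limit} at the zero $z=\zeta$ with $\alpha_0=e^{-i\pi/4}$ and $\alpha_1=e^{-3i\pi/4}$. The four rays vary continuously with $\zeta$, so they end in four fixed consecutive domains. Consequently, for one fixed $j$, we have $c_jc_{j+1}=g_j+1\to2$ uniformly as $\zeta\to\infty$ in this sector.

In particular, $c_j+c_{j+1}=c_j-c_{j+4}$ does not vanish on the corresponding arc of a large circle. This is a real-linear function of $\Pi$, so $\Pi\circ\Phi$ stays in an open half-plane along the arc. By~\eqref{eq:sym}, $\Pi(\Phi(\epsilon\zeta))=\epsilon\,\Pi(\Phi(\zeta))$. So the argument increases by exactly $\pi/3$ along the arc, and by $2\pi$ along the circle.
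\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:2}]
(1) By~\eqref{eq:rec} and~\eqref{eq:sym}, the rule $\psi_j\mapsto(-1)^j\psi_{j+3}$ defines a linear involution of determinant $-1$. It induces the required reflection. The inequalities $g_j<1$ are part of Theorem~\ref{th:homeo}.

Conversely, represent the vertices of a hexagon as in the statement by vectors with $\det(v_j,v_{j+1})=1$, and the reflection by a linear involution $J$. Then $Jv_j=\lambda_jv_{j+3}$ with $\lambda_j\lambda_{j+1}=-1$. After multiplying $v_j$ by $r^{(-1)^j}$ for a suitable $r>0$, we have $\lambda_j=\pm(-1)^j$. Then $v_{j+6}=-v_j$, and the numbers $c_j=\det(v_{j-1},v_{j+1})$ satisfy $c_{j+3}=-c_j$. They do not all vanish, so no other value of $r$ gives this relation. The labeled hexagon thus determines a unique point of $\mathcal D$. Existence and uniqueness now follow from Theorem~\ref{th:homeo}.

(2) Suppose first that some $c_j$ vanishes, say $c_1=c_4=0$. Then $p_0=p_2$ and $p_3=p_5$, so $l_1=l_0\neq l_2=l_{-1}$ as geodesics. For small $r>0$, the curves $\{|\psi_0|=r\}$ in $D_0$ and in $D_2$ are mapped to graphs over the $t$-axis in the same horocylinder. As $t$ increases, one runs from $l_2$ to $l_0$ and the other from $l_0$ to $l_2$. So they meet, and $M_\zeta$ is not embedded. No top edge separates the other two in this case, since $l_0$ and $l_4$ issue from the two ends of $l_2$ on the same side of it.

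Suppose now that no $c_j$ vanishes. If $M_\zeta$ is embedded, then no two top edges cross, by~\eqref{eq:asym}. The same is true if one top edge separates the other two. In either case no $g_j$ lies in $(-1,0)$. The numbers $c_1,c_3,c_5$ cannot all have the same sign. So by~\eqref{eq:gg} two of $g_1,g_2,g_3$ exceed $-1$, and are therefore nonnegative. After relabeling, $g_0,g_1\in[0,1)$.

It remains to study these surfaces. Every $(g_0,g_1)\in(-1,1)^2$ is attained at exactly two points of $\mathcal D$, given by
\begin{equation}\label{eq:coord}
c_1=\pm\sqrt{1-g_0g_1},\qquad c_0=(1+g_0)/c_1,\qquad c_2=(1+g_1)/c_1 .
\end{equation}
The two surfaces are mirror images. By~\eqref{eq:rec}, their vertices are, up to an isometry,
\[
p_1=\infty,\quad p_2=0,\quad p_5=\frac{g_0}{1+g_0},\quad p_4=\frac{1+g_0}{2+g_0+g_1},\quad p_3=\frac1{1+g_1},\quad p_6=1 .
\]
For $g_0,g_1\in(0,1)$ they occur in the order $(1,2,5,4,3,6)$, with inner edges $l_2$ and $l_5$. Proposition~\ref{p:sweep} applies to the list $p_1,p_2,p_6,p_5,p_3,p_4$, so the surface is embedded. By Theorem~\ref{th:homeo} and Lemma~\ref{l:closed}, this remains true for $g_0,g_1\in[0,1)$.

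In this range $l_2$ separates $l_4$ from $l_6$, and its distances $d$ to them satisfy $\sinh^2(d/2)=g_0$ and $g_1$, respectively. Reversing the labels exchanges $g_0$ and $g_1$. The unordered distances are invariant under isometries, since the top and bottom triples of edges are congruent. This proves the bijection.
\end{proof}

\begin{remark}
The necessary condition of~\cite[Lemma 4.3]{CIR} is $d_2\leq d_0$. By Theorem~\ref{Th:2}, equality never occurs and all smaller values do. The surfaces $M_\zeta$ with $|\zeta|$ fixed are associate in the sense of~\cite{Dan,hst}.
\end{remark}

\subsection{Total curvature $-6\pi$}
Proposition~\ref{p:sweep} applies to three of the four configurations, as follows.
\[
\begin{array}{c|c|c}
\text{configuration}&\text{list of vertices}&\text{inner edges of the two paths}\\ \hline
\text{first}&1,2,3,4,5,6,7,8&\text{none}\\
\text{second}&1,2,3,8,7,6,4,5&l_3;\quad l_6\\
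\text{fourth}&2,1,3,4,5,8,6,7&l_3,l_5;\quad l_8
\end{array}
\]
For the third configuration we argue by continuity. Let $\mathcal T$ be the space of octagons with zero flux whose vertices are in the cyclic order
\[
p_1<p_2\leq p_7\leq p_4<p_5<p_6\leq p_3\leq p_8<p_1,
\]
modulo $\mathrm{PSL}_2(\R)$. On $\mathcal T$ we have $c_3,c_7\leq0$, and the other $c_j$ are positive. Hence $g_2,g_3,g_6,g_7\leq-1$. These inequalities are strict for generic octagons.

If we normalize $(p_8,p_1,p_2)=(1,\infty,0)$, then $p_7=g_8/(1+g_8)$ and $p_3=1/(1+g_1)$. Similarly, $g_4$ and $g_5$ determine $p_3,\dots,p_7$ up to isometry. These two groups of five points lie on opposite sides of the geodesic from $p_3$ to $p_7$. Exactly one relative translation along that geodesic gives zero flux. Thus $\mathbf g=(g_8,g_1,g_4,g_5)$ identifies $\mathcal T$ with
\[
\{\mathbf g\in[0,\infty)^4:\ g_8g_1<1,\ g_4g_5<1\},
\]
and the generic octagons are those with positive coordinates.

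\begin{prop}\label{p:third}
A generic octagon of $\mathcal T$ spans a minimal disk if and only if $\mathbf g\in(0,1)^4$, and all such disks are embedded. Every octagon with $\mathbf g\in[0,1)^4$ spans an embedded minimal disk.
\end{prop}

\begin{proof}
A pair of degree $3$ with polygon in $\mathcal T$ is coprime, since otherwise all $c_j$ would have the same strict sign by Lemma~\ref{l:far}(1). Let $\mathcal U$ be the set of normalized pairs whose polygon is a generic element of $\mathcal T$. It is open, and so a manifold of dimension $4$. It is nonempty by Lemma~\ref{l:glue} below, whose proof does not use this subsection.

By Lemma~\ref{l:far}(2), $\nu$ is eventually positive along horizontal rays in $D_1$ and $D_5$, and negative along those in $D_3$ and $D_7$. So it has at least three nodal domains. By Corollary~\ref{c:inj}, $\mathbf g$ is a local homeomorphism on $\mathcal U$.

We show that $g_1\leq1$ on $\mathcal U$, using a barrier as in~\cite[Lemma 4.3]{CIR}. Suppose that $\dist(l_8,l_2)>d_0$. Then there is a regular quadrilateral $\Lambda$ with two opposite sides strictly between $l_8$ and $l_2$, and the other two outside $\overline\Omega$. The set $\overline\Lambda\cap\overline\Omega$ is compact, meets $l_1$, and meets no top edge. Let $v$ be the Scherk function on $\Lambda$ that is $+\infty$ on the first two sides. Then $t-v\circ F$ attains its maximum on a nonempty compact subset of $F^{-1}(\Lambda)$, contradicting the maximum principle. The other three coordinates are treated symmetrically. Since $\mathbf g$ is open, $\mathbf g(\mathcal U)\subset(0,1)^4$.

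By Corollary~\ref{c:proper}, a sequence in $\mathcal U$ along which $\mathbf g$ converges in $[0,1)^4$ is bounded. In particular, $\mathbf g$ is a covering of $(0,1)^4$, and it maps each component of $\mathcal U$ onto this cube.

The embedded disks form a closed subset of $\mathcal U$ by Lemma~\ref{l:closed}. They also form an open subset, by Lemma~\ref{l:open}. Indeed, in an octagon every diagonal with odd difference of indices has bracket $\pm g_j$ for some $j$, and no $|g_j|$ equals $1$ on $\mathcal U$. So the $Y_i$ can only be the limit disk itself, or the disjoint vertical planes over the edges of one parity.

It remains to find an embedded disk in each component. Take a sequence in it with $g_1\to1$ and $g_8,g_4,g_5$ fixed. The polygons converge to a generic octagon, which is not the polygon of any pair. If the disks were not embedded, we could apply Lemma~\ref{l:open}. The only diagonal available is $p_8p_3$. So the partition is given by the edges of one parity, or is one of
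\[
\{8,3\},\{1,2\},\{4,5\},\{6,7\};\qquad \{8,1,2,3\},\{4,5\},\{6,7\};\qquad \{1,2\},\{3,4,5,6,7,8\}.
\]
In every case the parts have disjoint convex hulls, so the $Y_i$ are disjoint. Each $Y_i$ is a vertical plane, a Scherk graph, or a copy of some $M_\zeta$ with vertices in the order $(5,6,3,8,7,4)$. The last is embedded by Theorem~\ref{Th:2}. This contradicts Lemma~\ref{l:open}, so all disks in $\mathcal U$ are embedded.

The final assertion follows from the boundedness noted above and Lemma~\ref{l:closed}.
\end{proof}

By~\eqref{eq:asym}, a disk with two crossing edges at the same height is not embedded. We have therefore proved items (1) and (3) of Theorem~\ref{Th:3}, and item (2) for the third configuration. The first configuration is realized by Scherk graphs and has no degenerations.

\section{New embedded examples with total curvature $-6\pi$}\label{sec:examples}

The remaining examples are obtained by attaching a Scherk graph to $M_\zeta$ at a large height. Fix an edge $l_j$ of $M_\zeta$. Multiply one of the polynomials $z-\zeta$ and $z+\zeta$ by $1-z/\tau$, keeping $w(0)=0$. Given $\xi\in\R$ and $T$ large, let $\tau$ be the solution of
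\[
w(\tau)=\tau^3/12-\zeta^2\tau/2=\xi+(-1)^jiT
\]
whose argument is close to $(2j+1)\pi/6$. This defines a minimal disk $M_{\zeta,\xi,T}$ with total curvature $-6\pi$, depending continuously on the parameters.

\begin{lem}\label{l:glue}
As $T\to\infty$, the polygon of $M_{\zeta,\xi,T}$ converges, up to isometries and locally uniformly in $(\zeta,\xi)\in\C^*\times\R$. The limit is the hexagon of $M_\zeta$ with $l_j$ replaced by the other three sides of a regular quadrilateral. The choice of factor determines the side of $l_j$ on which the quadrilateral lies, and varying $\xi$ translates it along the whole of $l_j$. In particular, there are minimal disks in the third configuration.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:limit} with horizontal rays to the limit at $0$, which is $M_\zeta$, and to the limit at $\tau$, which is a Scherk graph. For $0<s\leq1$ we have
\[
w(s\tau)=\tau^3s^3\left(\tfrac13-\tfrac s4\right)+O(|s\tau|),
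\]
which is almost vertical once $|s\tau|$ is large. So $\tau$ lies between the $j$-th and $(j+1)$-th rays of the first limit. These rays therefore end in domains $D_i$ and $D_{i+3}$. The rays of the second limit are disjoint from them, so they end in $D_i,\dots,D_{i+3}$. This identifies the limit polygon.

Relabel so that $i=0$. By~\eqref{eq:rec}, $\psi_3=g_1\psi_1-c_2\psi_0$, and so in the limit
\begin{equation}\label{eq:ear}
\psi_1=\psi_3+c_2\psi_0 .
\end{equation}
Here $c_2$ is $e^{\pm\xi}$ times the corresponding nonzero constant for the Scherk graph. Its sign is fixed by the choice of factor, by Lemma~\ref{l:far}(1). This proves the assertion on the position of the quadrilateral.

For the last claim, take a generic embedded $M_\zeta$ with vertices in the order $(7,4,5,6,3,8)$. Attach to the edge $p_8p_3$ a quadrilateral with $p_1,p_2$ between $p_8$ and $p_7$, and take $T$ large.
\end{proof}

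The following proposition completes the proof of Theorem~\ref{Th:3}.

\begin{prop}
The second and fourth configurations, and all their degenerations, are realized by embedded minimal disks.
\end{prop}

\begin{proof}
For the fourth configuration, start with the embedded $M_\zeta$ with $d_1=d_2=0$. Label its vertices so that they are in the order $p_3=p_6,\ p_7,\ p_8=p_5,\ p_4$. Attach to the edge $p_8p_3$ the regular quadrilateral with $p_1=p_4$. The limit octagon has $g_2=g_4=g_6=0$. A nearby octagon is in the fourth configuration when these three cross-ratios are positive, and the degenerations are obtained by letting some of them vanish.

For the limit octagons, $(g_4,g_6)$ are local coordinates for $\zeta$, by Theorem~\ref{th:homeo} and~\eqref{eq:coord}. By~\eqref{eq:ear}, $g_2=[\psi_1,\psi_4]=1+c_2[\psi_0,\psi_4]$. This is strictly monotone in $\xi$, because $p_8\neq p_4$. Hence $(\zeta,\xi)\mapsto(g_2,g_4,g_6)$ maps a small closed ball homeomorphically onto a neighborhood of $0\in\R^3$.

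By Lemma~\ref{l:glue} and degree theory, for a fixed large $T$ the image of this ball under the corresponding map for $M_{\zeta,\xi,T}$ still contains a neighborhood of $0$. The disks with $g_2,g_4,g_6>0$ are embedded by Proposition~\ref{p:sweep}. By compactness of the ball and Lemma~\ref{l:closed}, every small triple of nonnegative values is also attained by an embedded disk.

For the second configuration, label the same $M_\zeta$ in the order $p_3=p_6,\ p_5,\ p_4=p_7,\ p_8$. Attach a quadrilateral on the side of $p_8p_3$ that is free of vertices. Then fix $\xi$ and apply the same argument to $\zeta\mapsto(g_4,g_5)$.
\end{proof}

\begin{remark}
Two degenerations of the third configuration do not appear in the explicit list of~\cite[Theorem 4.6]{CIR}. In one, the only coincidences are $p_2=p_7=p_4$. In the other, they are $p_2=p_7$ and $p_6=p_3$. By Proposition~\ref{p:third}, both occur for embedded surfaces.
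\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} L. F. Alday and J. Maldacena, \emph{Null polygonal Wilson loops and minimal surfaces in Anti-de-Sitter space}, J. High Energy Phys. (2009), no. 11, 082.

\bibitem{CIR} J. Castro-Infantes and M. Rodr\'iguez, \emph{Minimal surfaces in $\hr$ with finite total curvature and embedded ends}, arXiv:2609.07885.

\bibitem{CR} P. Collin and H. Rosenberg, \emph{Construction of harmonic diffeomorphisms and minimal graphs}, Ann. of Math. \textbf{172} (2010), 1879--1906.

\bibitem{Dan} B. Daniel, \emph{Isometric immersions into $\mathbb S^n\times\R$ and $\h^n\times\R$ and applications to minimal surfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6255--6282.

\bibitem{EM} N. Ejiri and M. Micallef, \emph{Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. \textbf{1} (2008), 223--239.

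\bibitem{FN} H. Flaschka and A. C. Newell, \emph{Monodromy- and spectrum-preserving deformations I}, Comm. Math. Phys. \textbf{76} (1980), 65--116.

\bibitem{HTTW} Z.-C. Han, L.-F. Tam, A. Treibergs and T. Wan, \emph{Harmonic maps from the complex plane into surfaces with nonpositive curvature}, Comm. Anal. Geom. \textbf{3} (1995), 85--114.

\bibitem{HMR} L. Hauswirth, A. Menezes and M. Rodr\'iguez, \emph{On the characterization of minimal surfaces with finite total curvature in $\hr$ and $\widetilde{\rm PSL}_2(\R)$}, Calc. Var. \textbf{58} (2019), Paper No. 80.

\bibitem{hnst} L. Hauswirth, B. Nelli, R. Sa Earp and E. Toubiana, \emph{A Schoen theorem for minimal surfaces in $\hr$}, Adv. Math. \textbf{274} (2015), 199--240.

\bibitem{hr} L. Hauswirth and H. Rosenberg, \emph{Minimal surfaces of finite total curvature in $\h\times\R$}, Mat. Contemp. \textbf{31} (2006), 65--80.

\bibitem{hst} L. Hauswirth, R. Sa Earp and E. Toubiana, \emph{Associate and conjugate minimal immersions in $M\times\R$}, Tohoku Math. J. \textbf{60} (2008), 267--286.

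\bibitem{LM} Q. Li and T. Mochizuki, \emph{Harmonic metrics of generically regular semisimple Higgs bundles on non-compact Riemann surfaces}, arXiv:2210.08215.

\bibitem{MM} M. Micallef and J. D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. \textbf{127} (1988), 199--227.

\bibitem{MoR} F. Morabito and M. Rodr\'iguez, \emph{Saddle towers and minimal $k$-noids in $\hr$}, J. Inst. Math. Jussieu \textbf{11} (2012), 333--349.

\bibitem{oss} R. Osserman, \emph{Global properties of minimal surfaces in $E^3$ and $E^n$}, Ann. of Math. \textbf{80} (1964), 340--364.

\bibitem{p} J. Pyo, \emph{New complete embedded minimal surfaces in $\hr$}, Ann. Global Anal. Geom. \textbf{40} (2011), 167--176.

\bibitem{PR} J. Pyo and M. Rodr\'iguez, \emph{Simply-connected minimal surfaces with finite total curvature in $\hr$}, Int. Math. Res. Not. (2014), 2944--2954.

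\bibitem{SS} N. Sagman and P. Smillie, \emph{Unstable minimal surfaces in symmetric spaces of non-compact type}, arXiv:2208.04885.

\bibitem{Sib} Y. Sibuya, \emph{Global theory of a second order linear ordinary differential equation with a polynomial coefficient}, North-Holland, 1975.

\bibitem{Tol} D. Toledo, \emph{Hermitian curvature and plurisubharmonicity of energy on Teichm\"uller space}, Geom. Funct. Anal. \textbf{22} (2012), 1015--1032.

\end{thebibliography}
\end{document}
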